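\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem{clm}{Claim}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ZW}{\mathsf{ZW}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\rS}{\mathrm{r}\Sigma}
\newcommand{\om}{\omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sats}{\models}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}

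\begin{document}
\title{Incomparable $\om_1$-iterable premice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $\om_1$-iterability does not suffice for comparison in $\ZFC$. Relative to a Woodin cardinal, it is consistent that there are continuum many pairwise incomparable, sound, $\om_1$-iterable premice which project to $\om$, and that a real in such a premouse fails to be ordinal definable. The continuum can be $\aleph_1$ or larger. One Woodin cardinal is the exact consistency strength. Assuming a mouse with an inaccessible limit of Woodin cardinals, we obtain the same failure in a model with a proper class of Woodin cardinals.
\end{abstract}

\section{Introduction}

Mice are canonical because they can be compared. An \emph{$\om$-premouse} is a sound premouse which projects to $\om$. Of any two $(\om_1+1)$-iterable $\om$-premice, one is an initial segment of the other; see \cite{fsit}, \cite{outline}. So there are at most $\aleph_1$ of them, and all their reals are ordinal definable. In the proof, the branches at stage $\om_1$ serve only to show that this stage is never reached. Can they be dispensed with? That is, does $\ZFC$ prove that any two $\om_1$-iterable $\om$-premice are comparable?

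Under $\AD$ the two forms of iterability are equivalent, and for $\om$-premice they are also equivalent if there is no inner model with a Woodin cardinal. Elsewhere, $\om_1$-iterability is often all that one has. It is what M\"uller, Schindler and Woodin \cite{msw} derive from projective determinacy. They prove comparison lemmas from it for premice with finitely many Woodins, assuming that the reals are closed under a suitable operator $M_n^\#$; see also \cite[Lemma 2.4]{am}. It is also what Schindler and Steel \cite{sile} obtain inside a tame mouse, for a tail of its countable levels. Since the usual comparison argument was unavailable, their question whether tame mice have a wellorder of the reals which is ordinal definable from a real remained open. Schlutzenberg \cite{od} answered it by another argument. He also gave models in which $\om_1$-strategies do not extend to length $\om_1+1$ \cite[\S3]{od}. Those examples show that the usual \emph{proof} of comparison can break down. To our knowledge it has remained open whether the \emph{conclusion} can fail.

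We show that it can. It is consistent that there are $2^{\aleph_0}$ distinct passive $\om$-premice of the same ordinal height, each $\om_1$-iterable even for stacks of normal trees (Theorem \ref{tm:main}). The comparison of any two of them runs for $\om_1$ stages. The existence of such a pair is equiconsistent with a Woodin cardinal. Moreover, a proper class of Woodin cardinals does not restore comparison (Theorem \ref{tm:woodins}), and hence neither does $\AD^{L(\RR)}$.
\medskip

We first fix terminology and collect the standard facts that we need. Premice and iteration trees are as in \cite{fsit}, \cite{outline}. We write $P|\alpha$ for the initial segment of $P$ of ordinal height $\alpha$. The structure $\J_\alpha(P)$ results from continuing the $\J$-hierarchy over $P$, with no new extenders, up to ordinal height $\alpha$, and $\J(P)$ is its first level after $P$. Woodinness in these structures is always to be witnessed by total extenders on the sequence. An active $1$-small premouse has no Woodin cardinal, so a $1$-small premouse has no extenders indexed above a Woodin.

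Normal trees on $\om$-premice are $\om$-maximal, and \emph{$\om_1$-iterable} and \emph{$(\om_1+1)$-iterable} refer to such trees. A \emph{stack} is a countable sequence of countable normal trees, each starting with the model and degree produced by the preceding ones. \emph{$\om_1$-iterability for stacks} is defined accordingly. The unqualified word \emph{iterable} always refers to $V$, and means $(k,\om_1,\om_1+1)^*$-iterable at the relevant degree $k$, as in \cite{stacks}. It is shown there that the unique $(\om_1+1)$-strategy for an $\om$-premouse extends to such a strategy.

For $1\leq n<\om$ let $\Z_n$ be $\ZFC$ with Separation and Collection restricted to $\Sigma_n$ formulas, and let $\Z_\om=\ZFC$. A premouse is said to satisfy such a theory if it is passive and satisfies it in the language of premice. We will apply finitely many theorems of $\ZFC$ inside models of $\Z_n$, including the forcing theorem for a few specific formulas. Fix $n_0<\om$ such that $\Z_{n_0}$ proves them. We always assume $n_0\leq n\leq\om$. The usual proofs for $\ZFC$ give:
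\begin{enumerate}
\item[(Z)] If $H$ is a transitive model of $\Z_n$, then so is every set-generic extension $H[g]$, and so is $\J_{\OR^H}(P)$ for every passive premouse $P\in H[g]$.
\end{enumerate}
Suppose that $P\sats\Z_n$ is a premouse and $\delta$ is Woodin in $P$. Let $\BB$ be Woodin's extender algebra of $P$ at $\delta$, with $\om$ generators. We take its conditions to be formulas, so that $\BB\sub P|\delta$. A real which satisfies the axioms of $\BB$ determines a $P$-generic filter. We also use:
\begin{enumerate}
\item[(E1)] (Hjorth; see \cite[Lemma 3.4]{farah}.) Every finite power of $\BB$ is $\delta$-cc in $P$.
\item[(E2)] (Woodin; see the proof of \cite[Theorem 7.14]{outline}.) If $N$ is countable and iterable, $\delta$ is Woodin in $N$ and $x\in\RR$, then there is a countable non-dropping normal iteration $i:N\to N'$ such that $x$ satisfies the extender algebra axioms of $N'$ at $i(\delta)$.
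\end{enumerate}
\medskip

Our starting point is the method of Schlutzenberg \cite{long}. He makes a code for $M_1|\delta^{M_1}$ generic over an iterate of $M_1$, and extends the generic to one for a finite support product of the extender algebra. By symmetry, other coordinates code premice which share any given property of the true one, and by mutual genericity they are different from it. This produces long pseudo-comparisons in $L[x]$. The premice there are only required to be short-tree-iterable.

We apply this symmetry to the property of being $\om_1$-iterable. The difficulty is to make the true mouse $M$ have that property in the product extension $W[G]$, where the copies give rise to new trees on $M$. For this we choose $M$ with two features. Its Q-structures end just above the first level satisfying $\Z_n$, if not earlier. On the other hand, it has a segment with a Woodin cardinal at which the chain condition reflects, stationarily often, to smaller models of $\Z_n$. We take $W$ to be an iterate of that segment. The second feature puts every real of $W[G]$ into a transitive model of $\Z_n$ which is countable in $W[G]$. By the first, $W[G]$ can then find all the necessary branches. (The reflection step resembles Kunen's argument about chain conditions at a weakly compact cardinal; see \cite{hs}. Models which are too short to contain a Q-structure for a tree of length $\om_1$ appear in \cite[\S3]{od}.)

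\section{The branches}\label{sec:branches}

The arguments of this section are standard in substance. We give them because we need versions for stacks and for fragments of $\ZFC$.

Let $\Uu$ be a normal tree of limit length and $\delta=\delta(\Uu)$. We only consider branches which drop finitely often. The zipper lemma (\cite{it}; see \cite[Theorem 6.10]{outline} and its proof) says that if $b\neq c$ are cofinal in $\Uu$, then:
\begin{enumerate}
\item[(B1)] if $\xi\in b$ and $\zeta\in c$ lie beyond all drops, then $\rg(i^\Uu_{\xi b})\cap\rg(i^\Uu_{\zeta c})\cap\delta$ is bounded in $\delta$, and
\item[(B2)] the extenders of $M(\Uu)$ witness that $\delta$ is Woodin with respect to all subsets of $\delta$ which lie in the wellfounded parts of both $M^\Uu_b$ and $M^\Uu_c$.
\end{enumerate}
For $b$ cofinal and wellfounded, let $Q(\Uu,b)$ be the longest $Q\ins M^\Uu_b$ such that $\delta=\OR^Q$ or $\delta$ is Woodin in $Q$. Let $Q^+(\Uu,b)$ be $\J(Q)$ if $Q\pins M^\Uu_b$, and $Q$ otherwise.

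\begin{lem}\label{lem:unique}
Let $\Uu$ be the last tree of a stack on a $1$-small $\om$-premouse $M$. Suppose $\Uu$ has limit length, and let $b$ be a cofinal wellfounded branch. Then $Q^+(\Uu,b)=\J_\alpha(M(\Uu))$ for some $\alpha$, and $b$ is the only cofinal branch $c$, wellfounded or not, with $Q^+(\Uu,b)\ins M^\Uu_c$. In particular, $b$ is the only cofinal wellfounded branch.
\end{lem}

\begin{proof}
The first assertion holds by $1$-smallness, and the last follows from the other two. Let $\delta=\delta(\Uu)$ and $Q=Q(\Uu,b)$, and suppose $Q^+(\Uu,b)\ins M^\Uu_c$. If $Q\pins M^\Uu_b$ then $b=c$ by (B2). So assume $Q=M^\Uu_b$, and let $k$ be the eventual degree along $b$. We show that there are $\gamma<\delta$ and $q\in Q$ such that
\begin{equation}\label{eqn:hull}
\Hull_{k+1}^Q(\gamma\cup\{q\})\cap\delta\text{ is cofinal in }\delta.
\end{equation}
Because $M$ is an $\om$-premouse, the branch through the stack from $M$ to $Q$ drops in model or degree. Let $j:C\to Q$ be the iteration map after the last drop, and $\kappa$ its critical point. Then $C$ is $(k+1)$-sound, $\rho_{k+1}^C\leq\kappa$, and $j$ is $\rS_{k+1}$-elementary and maps $\rho_k^C$ cofinally into $\rho_k^Q$. So
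\[\rg(j)\sub\Hull_{k+1}^Q(j(\kappa)\cup\{q\})\]
for some $q$. If $\delta=\OR^Q$ then $\rho_k^Q=\delta$, since the critical points along $b$ are cofinal in $\delta$, and (\ref{eqn:hull}) follows.

Suppose instead that $\delta$ is Woodin in $Q$. Then $\delta$ is the supremum of the indices of the extenders of $Q$. The corresponding supremum $\bar\delta$ for $C$ is below $\OR^C$, because $j$ is cofinal or $\Sigma_2$-elementary. So $j(\bar\delta)=\delta$. Let $C'$ be a model on the branch from $C$ to $Q$, let $\delta'$ be the image of $\bar\delta$ there, and let $\mu$ be the critical point of the extender applied to $C'$. Then $\delta'$ is Woodin in $C'$. We have $\mu<\delta'$, as otherwise $\delta'$ would be Woodin in the active premouse from which that extender was taken. In particular $j(\kappa)<\delta$. So (\ref{eqn:hull}) holds if $j$ is continuous at $\bar\delta$.

If $j$ is discontinuous at $\bar\delta$, then for some such $C'$ the ultrapower map is discontinuous at $\delta'$. So there is a cofinal partial function from $[\mu]^{<\om}$ to $\delta'$ which is $\rS_k$-definable over $C'$ from a parameter (an element of $C'$, if $k=0$). Its being cofinal is preserved by the $\rS_{k+1}$-elementary map $C'\to Q$. This gives (\ref{eqn:hull}), with $\gamma$ the image of $\mu$.

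For all large $\xi\in b$, the range of $i^\Uu_{\xi b}$ includes $\gamma\cup\{q\}$, and hence the hull in (\ref{eqn:hull}). The same holds for $i^\Uu_{\zeta c}$, for all large $\zeta\in c$. For if $Q\pins M^\Uu_c$, then $Q$ is eventually in the range of $i^\Uu_{\zeta c}$, which therefore restricts to a fully elementary map into $Q$.\footnote{For type 3 models we extend the iteration maps from the squashes in the usual way, using the ultrapowers by the active extenders.} And if $Q=M^\Uu_c$, then by symmetry we may assume that the eventual degree along $c$ is at least $k$. So $b=c$ by (B1).
\end{proof}

Let $\ZW$ be $\ZFC$ + ``there is a proper class of Woodin cardinals'', and let $\Theta$ be either $\ZW$ or one of the theories $\Z_n$. Call a premouse $R$ \emph{$\Theta$-tall} iff there are $\delta<\beta$ such that
\[\OR^R=\beta+\om^2,\qquad R|\beta\sats\Theta,\qquad R\sats\text{``$\delta$ is Woodin''}.\]
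Such an $R$ contains the satisfaction relation of $R|\beta$, so tallness is a first order property. Call a premouse \emph{$\Theta$-low} iff none of its proper segments is $\Theta$-tall. Like any first order requirement on proper segments, lowness passes to $\Sigma_1$ hulls and to iterates. So if $\Uu$ is a tree in a stack on a $\Theta$-low premouse and $Q=Q(\Uu,b)$, then
\begin{equation}\label{eqn:bound}
\text{if }\delta(\Uu)<\beta\leq\OR^Q\text{ and }Q|\beta\sats\Theta\text{, then }\OR^Q\leq\beta+\om^2.
\end{equation}

\begin{lem}\label{lem:find}
Let $M,\Uu,b$ be as in Lemma \ref{lem:unique}. Let $H$ be a countable transitive model of $\ZFC^-$ or of $\Z_{n_0}$, with $\Uu\in H$. Suppose there is $\beta\in H$ above $\delta(\Uu)$ such that either
\begin{enumerate}
\item[\textup{(a)}] $\delta(\Uu)$ is not Woodin in $\J_\beta(M(\Uu))$, or
\item[\textup{(b)}] $M$ is $\Z_n$-low and $\J_\beta(M(\Uu))\sats\Z_n$.
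\end{enumerate}
Then $b\in H$. Consequently, a normal tree $\Tt$ on $M$ of length $\om_1$ has a cofinal wellfounded branch, provided that \textup{(a)} or \textup{(b)} holds for $\Tt$ and some $\beta$.
\end{lem}

\begin{proof}
In both cases $Q(\Uu,b)$ has height at most $\beta+\om^2$, by Lemma \ref{lem:unique} and (\ref{eqn:bound}). So $Q^+=Q^+(\Uu,b)\in H$. Let $h$ be $H$-generic for a collapse making $\Uu$ and $Q^+$ hereditarily countable. The existence of a cofinal branch $c$ with $Q^+\ins M^\Uu_c$ is a true $\Sigma^1_1$ statement about codes in $H[h]$, and the only such branch is $b$. So $b\in H[h]$. This holds for all $h$, so $b\in H$.

For the last assertion, let $\pi:H\to H_\theta$ be elementary, with $H$ countable and transitive, $\theta$ large and regular, and $\Tt,\beta\in\rg(\pi)$. Let $\eta$ be the critical point. Then $\pi(\Tt\rest\eta)=\Tt$, and $[0,\eta)_\Tt\in H$ by the first part. Its image under $\pi$ is cofinal in $\Tt$, and is wellfounded as it has uncountable cofinality.
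\end{proof}

\section{The counterexample}\label{sec:counter}

Let $P\sats\Theta$ be a premouse in which $\delta$ is Woodin, with extender algebra $\BB$. Working in $P$, for $\lambda\geq\delta$ let
\[\PP_\lambda=\Coll(\om,{<\delta})\times\prod_{i<\lambda}\BB,\]
where the product has finite support. This forcing is $\delta$-cc. For given $\delta$ many conditions, we can thin them out so that their collapse parts are pairwise compatible and their supports form a $\Delta$-system, and then apply (E1) on the root.

We have $\PP_\delta\sub P|\delta$. For $\eta<\delta$ let $\PP_\delta|\eta$ be the suborder consisting of the conditions in $P|\eta$. Let $S^P$ be the set of $\eta<\delta$ for which there is $H$ such that:
\begin{enumerate}
\item[--] $P|\eta\pins H\pins P|\delta$ and $H\sats\Theta$,
\item[--] $\PP_\delta|\eta\in H$, and
\item[--] every antichain of $\PP_\delta|\eta$ which is in $H$ is an element of $P|\eta$.
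\end{enumerate}
Say that $P$ \emph{reflects at $\delta$} iff $P\sats$ ``$S^P$ is stationary in $\delta$''.

\begin{tm}\label{tm:main}
Let $n_0\leq n\leq\om$, and suppose that $V_\kappa\sats\Z_n$ for some $\kappa$ above a Woodin cardinal. Then there is a countable premouse $W\sats\Z_n$, with a Woodin cardinal $\delta$, such that for every $\lambda\geq\delta$ which is regular in $W$, some $\delta$-cc generic extension $W[G]$ satisfies $\Z_n$ and the following:
\begin{enumerate}
\item[\textup{(i)}] $\om_1=\delta$ and $2^{\aleph_0}=\lambda$.
\item[\textup{(ii)}] There are $2^{\aleph_0}$ distinct passive $1$-small $\om$-premice of the same ordinal height, each of which is $\om_1$-iterable for stacks.
\item[\textup{(iii)}] Some real in an $\om_1$-iterable $\om$-premouse is not ordinal definable.
\end{enumerate}
\end{tm}

\begin{proof}
Let $\Theta=\Z_n$. The Mitchell--Steel construction \cite[\S11]{fsit} produces a $1$-small proper class premouse with a Woodin cardinal below $\kappa$. By (Z), its segment of height $\kappa+\om^2$ is $\Theta$-tall. Let $R$ be its least $\Theta$-tall segment, let $\delta_R$ be the least Woodin of $R$, and let $\beta_R$ witness tallness. Let $M$ be the transitive collapse of $\Hull_1^R(\emptyset)$. Then $M$ is passive, $1$-small and $\Theta$-low. Each of its elements is $\Sigma_1$-definable without parameters, so it is an $\om$-premouse.

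We check that $M$ is iterable. By the branch existence theorem (\cite[\S12]{fsit}, \cite[\S6]{outline}), every countable putative normal tree on $M$ has a last model or a maximal branch which is realizable into a stage of the construction, and so is wellfounded. By Lemma \ref{lem:unique}, a maximal wellfounded branch must be cofinal. So $M$ is $\om_1$-iterable. By (Z), Lemma \ref{lem:find}(b) applies to trees of length $\om_1$, with $\beta=\kappa$. So $M$ is $(\om_1+1)$-iterable, and hence iterable.

\begin{clm}\label{clm:reflect}
$R|\beta_R$ reflects at $\delta_R$.
\end{clm}
\begin{proof}
For $\eta<\delta_R$ let $X_\eta$ be the set of points definable over $R|\beta_R$ from parameters in $\eta\cup\{\delta_R\}$. The satisfaction relation of $R|\beta_R$ is in $R$, and $\delta_R$ is inaccessible in $R$. So the set $D$ of $R$-cardinals $\eta<\delta_R$ with $X_\eta\cap\delta_R=\eta$ is in $R$ and is club in $\delta_R$. Therefore $D$ meets every club in $R|\beta_R$, and it suffices to show that $D\sub S^{R|\beta_R}$.

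Let $\eta\in D$, and let $H_\eta$ be the transitive collapse of $X_\eta$. The collapse sends $R|\delta_R$ to $R|\eta$, and $\PP_{\delta_R}$ to $\PP_{\delta_R}|\eta$. By elementarity, $H_\eta\sats\Theta$, the ordinal $\eta$ is Woodin in $H_\eta$, and every antichain of $\PP_{\delta_R}|\eta$ in $H_\eta$ belongs to $R|\eta$. It remains to see that
\begin{equation}\label{eqn:cond}
H_\eta\pins R|\delta_R.
\end{equation}
By $1$-smallness, $H_\eta=\J_\beta(R|\eta)$ for some $\beta$. Since $\eta$ is not Woodin in $R|\delta_R$, there is a least proper segment of $R|\delta_R$ which contains a counterexample to its Woodinness. Again by $1$-smallness, this segment has the form $\J_\alpha(R|\eta)$. As $\eta$ is Woodin in $H_\eta$, we have $\beta<\alpha$.
\end{proof}

So $R$ satisfies the $\Sigma_1$ statement ``there are a proper segment $N=\J(P)$ and $\bar\delta\in P$ such that $\bar\delta$ is Woodin in $N$, $P\sats\Theta$, and $P$ reflects at $\bar\delta$''. Then so does $M$. Fix witnesses $N,P,\bar\delta$ in $M$.

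Let $t$ be the parameter-free $\Sigma_1$ theory of $M$, regarded as a real. It codes $M$, and $t\notin M$. Let $i:N\to N'$ be given by (E2) for $t$ at $\bar\delta$, and put
\[W=i(P),\qquad\delta=i(\bar\delta).\]
The restriction $i:P\to W$ is fully elementary, so $W\sats\Theta$ and $W$ reflects at $\delta$. The reals of $W$ are in $M$, so $t\notin W$. The real $t$ is generic over $W$ for its extender algebra $\BB$ at $\delta$.

Fix $\lambda$ as in the theorem. Since $W$ is countable, there is a $W$-generic $G\sub\PP_\lambda$ such that $t_0=t$, where $t_\xi$ is the real added by the $\xi$th copy of $\BB$. Then $W[G]\sats\Z_n$ and $\delta=\om_1^{W[G]}$, and $M\in\HC^{W[G]}$.

\begin{clm}\label{clm:capture}
For every $a\in\HC^{W[G]}$ there are $H\pins W|\delta$ and $g\in W[G]$ such that $H\sats\Theta$, $g$ is set-generic over $H$, and $a\in H[g]$.
\end{clm}
\begin{proof}
We may assume that $a$ is a real. By the $\delta$-cc, it has a nice name $\tau$ involving fewer than $\delta$ conditions. Choose in $W$ a set of $\delta$ coordinates which includes their supports, and identify the corresponding factor of $\PP_\lambda$ (including the collapse) with $\PP_\delta$. Let $G'\sub\PP_\delta$ be the induced generic. Now $\tau\in W|\delta$ and $a=\tau^{G'}$. Since $S^W$ is stationary in $W$, there is $\eta\in S^W$ with $\tau\in W|\eta$ and
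\[(W|\eta,\ \PP_\delta|\eta)\prec(W|\delta,\ \PP_\delta),\]
where both structures have predicates for the conditions and their order. Let $H$ witness that $\eta\in S^W$, and let $g=G'\cap(W|\eta)$.

The set $g$ is upward closed in $\PP_\delta|\eta$, and by elementarity its elements are pairwise compatible there. Let $A\in H$ be a maximal antichain of $\PP_\delta|\eta$. Then $A\in W|\eta$, so by elementarity $A$ is a maximal antichain of $\PP_\delta$. Hence $g$ meets $A$. It follows that $g$ is an $H$-generic filter, and $a=\tau^g\in H[g]$.
\end{proof}

\begin{clm}\label{clm:iterable}
$W[G]\sats$ ``$M$ is $\om_1$-iterable for stacks''.
\end{clm}
\begin{proof}
Let $\Sigma$ be the strategy for $M$ in $V$. By Lemma \ref{lem:unique}, it always chooses the unique cofinal wellfounded branch. Wellfoundedness is absolute to $W[G]$. So this rule defines a winning strategy in $W[G]$, provided that $\HC^{W[G]}$ is closed under $\Sigma$.

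Consider a stack in $\HC^{W[G]}$ which is via $\Sigma$, with last tree $\Uu$ of limit length. Take $H,g$ as in Claim \ref{clm:capture} with $M(\Uu)\in H[g]$, and let $\beta=\OR^H<\delta$. By (Z), $\J_\beta(M(\Uu))\sats\Z_n$. So Lemma \ref{lem:find}(b), applied to the model $W[G]$, shows that the branch chosen by $\Sigma$ is in $W[G]$.
\end{proof}

The next claim is the symmetry argument of \cite{long}.

\begin{clm}\label{clm:copies}
Let $u\in W$ and suppose $W[G]\sats\varphi(t,u)$. Then $W[G]$ satisfies that there are at least $\lambda$ many reals $x$ with $\varphi(x,u)$.\footnote{We apply this to just two formulas $\varphi$. When $n<\om$ we assert it only for these, which are covered by the choice of $n_0$.}
\end{clm}
\begin{proof}
Let $\psi(x)$ be ``$\varphi(x,u)$ and $x\notin\RR^W$'', and let $p\in G$ force $\psi(\dot t_0)$. For $\xi>0$ outside the support of $p$, let $p^\xi\leq p$ result from putting $p(0)$ at coordinate $\xi$. The automorphism which exchanges coordinates $0$ and $\xi$ fixes $p^\xi$. So $p^\xi$ forces $\psi(\dot t_\xi)$.

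In $W$, partition $\lambda$ into $\lambda$ many infinite sets. By density, each piece contains some $\xi$ with $p^\xi\in G$. The corresponding reals $t_\xi$ satisfy $\psi$. They are mutually generic and not in $W$, so they are pairwise distinct.
\end{proof}

Apply Claim \ref{clm:copies} with $u=\OR^M$ and the formula ``$x$ is the $\Sigma_1$ theory of a passive, $1$-small, pointwise $\Sigma_1$-definable premouse of height $u$ which is $\om_1$-iterable for stacks''. This holds of $t$ by Claim \ref{clm:iterable}, so we obtain $\lambda$ many such premice. Since $W\sats\GCH$, counting nice names shows that $2^{\aleph_0}\leq\lambda$ in $W[G]$. This proves (i) and (ii).

If $t$ were the $u$th ordinal definable real of $W[G]$, then Claim \ref{clm:copies} would give other reals with that property. So $t$ is not ordinal definable there. But $t\in\J(M)$, which is an $\om$-premouse. Every extender applied to $\J(M)$ causes a drop to a segment of $M$, so trees on $\J(M)$ amount to trees on $M$. Hence $\J(M)$ is $\om_1$-iterable in $W[G]$, proving (iii).
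\end{proof}

\begin{cor}
The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item[\textup{(1)}] There is a Woodin cardinal.
\item[\textup{(2)}] There are two $\om_1$-iterable $\om$-premice, neither of which is an initial segment of the other.
\item[\textup{(3)}] There are more than $\aleph_1$ many $\om_1$-iterable $\om$-premice.
\item[\textup{(4)}] Some real in an $\om_1$-iterable $\om$-premouse is not ordinal definable.
\end{enumerate}
\end{cor}

\begin{proof}
For each finite $n\geq n_0$, the hypothesis of Theorem \ref{tm:main} follows from (1) by reflection. Taking $\lambda=(\delta^+)^W$, we get a model of $\Z_n$ together with (2), (3) and (4). Every finite fragment of $\ZFC$ follows from some $\Z_n$. So the consistency of (1) implies that of the others.

The converse is folklore. Suppose there is no inner model with a Woodin cardinal, and let $M$ be an $\om_1$-iterable $\om$-premouse. Then $M$ is $1$-small. Otherwise, consider the linear iteration of its least non-$1$-small segment by the active extender. The countable iterates are wellfounded, so all of them are, and the iteration leaves behind an inner model with a Woodin cardinal. Now if $\Tt$ is a normal tree on $M$ of length $\om_1$, then $\delta(\Tt)$ is not Woodin in $L[M(\Tt)]$. So $\Tt$ has a cofinal wellfounded branch, by Lemma \ref{lem:find}(a). Thus every such $M$ is $(\om_1+1)$-iterable, and (2), (3) and (4) fail by the comparison lemma.
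\end{proof}

\section{The counterexample with many Woodins}\label{sec:woodins}

We now carry out the construction with $\Theta=\ZW$. The Q-structures then have extenders above the common part model, and we find them by background constructions.

Let $a$ be a countable transitive self-wellordered set, for example a passive premouse. Write $\Lp(a)$ for the stack of all sound $(\om_1+1)$-iterable $a$-premice which project to $a$, as computed in $V$. Let $F(a)$ be the least segment of $\Lp(a)$ above $a$ which satisfies $\ZW$, if there is one.

Every $\ZW$-low premouse $Q$ is tame. For suppose an extender of $Q$ has critical point $\mu$ and index $\alpha$, and some $\eta\in[\mu,\alpha)$ is Woodin in $Q|\alpha$. Then $\mu$ is an inaccessible limit of Woodins of $Q|\alpha$, so $Q|(\mu+\om^2)$ is $\ZW$-tall. Thus no extender of a $\ZW$-low premouse $Q$ overlaps a Woodin $\eta$ of $Q$, and as usual we may regard $Q$ as a premouse over $Q|\eta$.

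\begin{tm}\label{tm:woodins}
Suppose there is a countable iterable premouse satisfying $\ZFC^-$ + ``there is an inaccessible limit of Woodin cardinals''. Then there is a countable transitive model of $\ZFC$ in which:
\begin{enumerate}
\item[\textup{(i)}] There is a proper class of Woodin cardinals.
\item[\textup{(ii)}] There are $2^{\aleph_0}$ distinct passive $\om_1$-iterable $\om$-premice of the same ordinal height.
\item[\textup{(iii)}] Some real in an $\om_1$-iterable $\om$-premouse is not ordinal definable.
\end{enumerate}
The value of the continuum can be chosen as in Theorem \ref{tm:main}.
\end{tm}

The proof uses two lemmas, which are the analogues for $F$ of familiar facts about the operators $M_n^\#$.

\begin{lem}\label{lem:hull}
Let $K\sats\ZW$ be a countable iterable $a$-premouse. Let $\bar K$ be the transitive collapse of the set of points definable over $K$ from parameters in $a\cup\{a\}$. Then $\bar K\pins\Lp(a)$. In particular, $F(a)$ exists and $F(a)\ins\bar K$.
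\end{lem}

\begin{proof}
The premouse $\bar K$ is iterable and satisfies $\ZFC$. So $\J(\bar K)$ is iterable, as degree $0$ ultrapowers commute with $\J$ over models of $\ZFC$. Every element of $\J(\bar K)$ is $\Sigma_1$-definable from parameters in $a\cup\{a,\OR^{\bar K}\}$. So $\J(\bar K)$ projects to $a$, and its first standard parameter $p$ is solid by iterability.

Let $Y$ be the $\Sigma_1$ hull of $a\cup\{a\}\cup p$ in $\J(\bar K)$. If $Y\sub\bar K$, then $\J(\bar K)$ and $\bar K$ have the same $\Sigma_1$ theory in these parameters. That theory is then an element of $\bar K$, contrary to the definition of $p$. So $Y$ has an element outside $\bar K$. Therefore $\OR^{\bar K}\in Y$, and $Y=\J(\bar K)$. So $\J(\bar K)$ is sound, and $\J(\bar K)\ins\Lp(a)$.
\end{proof}

\begin{lem}\label{lem:construction}
Let $H\sats\ZW$ be a countable iterable premouse, let $g$ be set-generic over $H$, and let $a\in H[g]$ be a passive premouse. Let $\langle N_\xi\rangle_{\xi\leq\OR^H}$ be the maximal fully backgrounded construction of $H[g]$ over $a$, with backgrounds induced by the total extenders on the sequence of $H$ whose critical points exceed the ranks of $a$ and of the forcing. Then each $N_\xi$ is iterable, and some $N_\xi$ has a segment above $a$ satisfying $\ZW$.
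\end{lem}

\begin{proof}
We use two standard properties of the construction (\cite[\S\S11,12]{fsit}, \cite{many}). First, trees on its stages and their cores lift to trees on $H$ above the forcing. So these models are iterable, and the construction does not break down. Second, let $\gamma$ be a Woodin of $H$ above the ranks mentioned. Then $N_\gamma$ has height $\gamma$ and satisfies $\ZFC$, and its extenders witness the Woodinness of $\gamma$ for every subset of $\gamma$ in $H[g]$ which is amenable to $N_\gamma$.

Suppose that no stage has a segment satisfying $\ZW$. Then all stages are tame. We show that for $\gamma$ as above, no stage after $N_\gamma$ projects below $\gamma$. It follows that each such $\gamma$ is Woodin in $N_{\OR^H}$. This model then satisfies $\ZW$, a contradiction.

Suppose $\xi>\gamma$ is least such that $\rho_\om^{N_\xi}<\gamma$, and let $z\notin N_\gamma$ be the corresponding master code. Then $N_\gamma\pins N_\xi$ and $\gamma$ is Woodin in $N_\xi$. The Woodins of $N_\gamma$ are bounded in $\gamma$, since $N_\gamma\not\sats\ZW$. As $\gamma$ is inaccessible in $H[g]$, there is an elementary $\pi:C\to N_\xi$ with critical point $\eta$ and $\pi(\eta)=\gamma$, where $\eta$ lies above these Woodins and above $\rho_\om^{N_\xi}$. Let $a'=N_\gamma|\eta$, and let $C'$ be the core of $C$ as a premouse over $a'$. Then $C'\ins\Lp(a')$, the ordinal $\eta$ is Woodin in $C'$, and $z$ is definable over $C'$.

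Let $Q\pins N_\gamma$ be the longest segment in which $\eta$ is Woodin (or $Q=a'$ if there is none). A counterexample to the Woodinness of $\eta$ is definable over $Q$. So $Q\ins\Lp(a')$, and $Q$ is not a proper segment of $C'$. Hence $C'\ins Q$, and so $z\in N_\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:woodins}]
Let $\Theta=\ZW$. The given premouse has a $\Theta$-tall segment. Let $R$ be the least one, and define $M$ from $R$ as before. Then $R$ and $M$ are iterable and $\Theta$-low. We follow the proof of Theorem \ref{tm:main} from Claim \ref{clm:reflect} on. Two steps used $1$-smallness and need new proofs: line (\ref{eqn:cond}) and Claim \ref{clm:iterable}.

For (\ref{eqn:cond}), regard $H_\eta$ as a premouse over $a=R|\eta$. It is iterable, since it embeds into $R|\beta_R$, and it is pointwise definable from parameters in $a\cup\{a\}$. So $H_\eta\pins\Lp(a)$ by Lemma \ref{lem:hull}. Since $\delta_R$ is the least Woodin of $R$, there is a longest $Q\pins R|\delta_R$ in which $\eta$ is Woodin (take $Q=a$ if there is none). Then $Q\ins\Lp(a)$. As $\eta$ is Woodin in $H_\eta$, we cannot have $Q\pins H_\eta$. So $H_\eta\ins Q$, which gives (\ref{eqn:cond}).

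We now obtain $W$ and $G$ as before, and Claims \ref{clm:capture} and \ref{clm:copies} hold. Small forcing preserves Woodin cardinals, so $W[G]\sats\ZW$. It remains to show that $M$ is $\om_1$-iterable in $W[G]$.

Let $a\in\HC^{W[G]}$ be a passive premouse. Working in $W[G]$, choose any $H,g$ as in Claim \ref{clm:capture}. The premouse $H$ is iterable in $V$, being a segment of an iterate of $N$. Run the construction of Lemma \ref{lem:construction}, and take a segment $K\sats\ZW$ of one of its stages. Form $\bar K$ as in Lemma \ref{lem:hull}, and take its least segment above $a$ which satisfies $\ZW$. By the two lemmas, the result is $F(a)$, whatever choices were made. All these objects are in $\HC^{W[G]}$. So the restriction of $F$ to the passive premice in $\HC^{W[G]}$ is definable in $W[G]$ from $W|\delta$.

Let $\Sigma$ be the strategy for $M$ in $V$, and let $\Tt\in\HC^{W[G]}$ be a normal tree of limit length via $\Sigma$. Put $b=\Sigma(\Tt)$, $a=M(\Tt)$ and $Q=Q(\Tt,b)$. Then $Q$ is tame, and is $(\om_1+1)$-iterable above $\delta(\Tt)$. As a premouse over $a$, it is sound and projects to $a$. (If $Q=M^\Tt_b$, this is because $b$ drops in model or degree.) So $Q\ins\Lp(a)$. Let $\beta=\OR^{F(a)}$. No extender can be indexed in the interval $(\beta,\beta+\om^2]$, so (\ref{eqn:bound}) gives
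\begin{equation}\label{eqn:guide}
Q(\Tt,b)\ins\J_{\beta+\om^2}(F(a)).
\end{equation}
In particular $Q\in\HC^{W[G]}$.

For a normal tree on an $\om$-premouse, the Q-structures of distinct cofinal wellfounded branches are $\ins$-incomparable \cite[\S6]{outline}. So $b$ is the only cofinal wellfounded branch satisfying (\ref{eqn:guide}). Moreover $b\in W[G]$. For if $Q=M^\Tt_b$, then by the same fact $b$ is the only cofinal branch $c$ with $M^\Tt_c=Q$. If $Q\pins M^\Tt_b$, then by (B2) it is the only one with $\J(Q)\ins M^\Tt_c$. Each of these conditions on $c$ is $\Sigma^1_1$ in codes for $\Tt$ and $Q$, so it has a solution in $W[G]$.

Thus (\ref{eqn:guide}) defines in $W[G]$ the restriction of $\Sigma$ to the countable normal trees of $W[G]$, and this is an $\om_1$-strategy there. Parts (ii) and (iii), and the value of the continuum, now follow from Claim \ref{clm:copies} as before, omitting ``$1$-small'' and ``for stacks'' from the first formula.
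\end{proof}

In both theorems, $W[G]$ is a ccc extension of the model obtained from $W$ by the collapse alone, and that model does not contain $M$. So ccc forcing can add $\om_1$-iterable $\om$-premice, whereas by \cite{stacks} it cannot add $(\om_1+1)$-iterable ones. The proof of Theorem \ref{tm:woodins} depends on tameness, and we do not know whether some stronger large cardinal hypothesis implies comparison for all $\om_1$-iterable $\om$-premice.

\end{document}
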